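# A short proof of the Lin–Zimmermann theorems on nonlocal diffuse optical tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Zimmermann proved that solutions of $\operatorname{div}(\sigma\nabla v)=0$, together with their Cauchy data, are limits of vertical integrals of extended solutions of $((-\operatorname{div}\sigma\nabla)^s+q)u=0$. We give a direct proof. We choose the exterior data so that the nonlocal solutions tend to zero inside the domain, and the potential then plays no role. We also give a short proof of their uniqueness theorems, without their a priori hypotheses. The only nonlocal ingredient is one lemma, which we prove from the Weierstrass approximation theorem.

## 1. Introduction

Let $0<s<1$ and $n\ge2$; dimension one is treated in the final remark. Let $\Omega,W\subset\mathbb R^n$ be nonempty bounded open sets with disjoint closures. All functions are real. A pair $(\sigma,q)$ is *admissible* if $\sigma\in C^\infty(\mathbb R^n)$ is positive, $\sigma=1$ outside $\overline\Omega$, and $0\le q\in L^\infty(\Omega)$.

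Put $L=-\operatorname{div}(\sigma\nabla\,\cdot\,)$ and let $L^s$ be its spectral power. Write $H^m=H^m(\mathbb R^n)$, and let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s$. For $f\in C_c^\infty(W)$, let $u_f\in f+\widetilde H^s(\Omega)$ solve
$$(L^s+q)u_f=0\quad\text{in }\Omega,$$
and set $\Lambda^s_{\sigma,q}f=(L^su_f)|_W$. The Caffarelli–Silvestre extension of a function $a$ and its vertical integral are
$$\mathcal Pa(\cdot,y)=c_s\,y^{2s}\int_0^\infty e^{-y^2/4t}\,e^{-tL}a\,\frac{dt}{t^{1+s}},\qquad Ja=\int_0^\infty y^{1-2s}\,\mathcal Pa(\cdot,y)\,dy,$$
where $c_s=4^{-s}/\Gamma(s)$. Put $U_f=Ju_f$. Finally, $\Lambda_\sigma$ denotes the classical Dirichlet-to-Neumann (DN) map of $L$ on $\Omega$.

**Theorem A (approximation).** *Let $\partial\Omega$ be smooth and $h\in H^{1/2}(\partial\Omega)$. Let $v\in H^1(\Omega)$ solve $Lv=0$ with $v|_{\partial\Omega}=h$. There is a sequence $f_k\in C_c^\infty(W)$, independent of $q$, such that for every admissible $q$*
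$$U_{f_k}\to v\ \text{ in }H^1(\Omega),\qquad LU_{f_k}\to0\ \text{ in }L^2(\Omega).\tag{1}$$
*In particular, $U_{f_k}|_{\partial\Omega}\to h$ in $H^{1/2}(\partial\Omega)$ and $\partial_\nu U_{f_k}\to\Lambda_\sigma h$ in $H^{-1/2}(\partial\Omega)$.*

**Theorem B (uniqueness).** *If two admissible pairs satisfy $\Lambda^s_{\sigma_1,q_1}f=\Lambda^s_{\sigma_2,q_2}f$ for all $f\in C_c^\infty(W)$, then $\sigma_1=\sigma_2$ and $q_1=q_2$.*

### Previous results

Theorem A contains the main theorem of Lin and Zimmermann [LZ, Theorem 1.1], where $q$ has compact support, and their Runge approximation [LZ, Proposition 1.2]. Their proof extends that of Covi, Ghosh, Rüland and Uhlmann [CGRU] for $q=0$, and it uses $n\ge3$. It solves a degenerate mixed adjoint problem in $\mathbb R^{n+1}_+$ with a source that does not decay vertically. It then justifies two integrations by parts using cutoff and decay estimates, partly imported from [CGRU]. The first nonlocal-to-local reduction, through the heat semigroup, is due to Ghosh and Uhlmann [GU].

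Theorem B contains the other results of [LZ], namely Theorem 1.3, Corollary 1.4 and Theorem 1.5. These assume that $\Omega$ is Lipschitz, that the $q_j$ are continuous, and that $\sigma_1=\sigma_2$ near $\partial\Omega$. Theorem 1.5 also assumes that one potential vanishes.

The case of known $\sigma$ is in [GLX], and metrics without a potential are recovered in [FGKRSU]. Feizmohammadi, Krupchyk and Uhlmann [FKU] recently recovered a metric and a smooth potential on a closed manifold. They announce a Euclidean version as forthcoming, so we claim no priority for the statement of Theorem B.

### What is new

The main contribution is the proof of Theorem A. We take $f=Lg$ with $g\in C_c^\infty(W)$. Then $Jf$ is a multiple of $L^sg$, which can be made close to $v$. Since $Lv=0$, the function $L^sf=L(L^sg)$ is then small in $\Omega$, and hence so is $u_f$.

This needs no adjoint problem, no weighted Sobolev spaces, no cutoff limits and no unique continuation for degenerate equations. It also removes the support condition on $q$, covers $n=2$, and gives one sequence for all potentials.

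Lemma 1 below is a version for distributions of a known comparison principle; see [GU, FGKU, FGKRSU] and [FKU, Proposition 2.3]. The moment method comes from those papers. The wave equation is used for this purpose in [FKU], and for antilocality already in [M]. We take moments of the wave itself rather than of the heat flow, so that the Weierstrass theorem suffices.

Step 1 in the proof of Theorem B follows the scheme of [FKU]: compare, transpose, and compare again. Because Lemma 1 allows distributions, the scheme applies directly to the exterior problem. The proofs of Theorems A and B are independent of each other.

### Standard facts

We use no result of [LZ] or [CGRU]. Besides basic elliptic theory and finite propagation speed for the free wave equation, we use the following.

**(F1)** The operator $L$ is nonnegative and self-adjoint, and $(1+L)^{m/2}:H^m\to L^2$ is an isomorphism for every real $m$. Hence, for continuous $\phi$ of polynomial growth on $[0,\infty)$, the operator $\phi(L)$ acts on $H^\infty=\bigcap_mH^m$, and by transposition on $H^{-\infty}=\bigcup_mH^m$. These operators commute, and $L^s:H^m\to H^{m-2s}$ is bounded.

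**(F2)** By Lax–Milgram, for $F\in L^2(\mathbb R^n)$ there is a unique $KF\in\widetilde H^s(\Omega)$ with $(L^s+q)KF=F$ in $\Omega$. The operator $K$ is symmetric on $L^2$, and
$$\|KF\|_{H^s}\le C\|F\|_{L^2(\Omega)},\qquad u_f=f-KL^sf.$$

**(F3)** The kernel of $e^{-tL}$ lies between $0$ and $Ct^{-n/2}$ [N].

**(F4)** A solution of a homogeneous second-order elliptic equation with smooth real coefficients on a connected open set is zero if it vanishes on a nonempty open subset [A].

Like [LZ], we also need the classical Calderón theorem, but only for Theorem B.

**(F5)** Let $B$ be the unit ball and $Q_1,Q_2\in C_c^\infty(B)$. If the operators $-\Delta+Q_j$ have trivial Dirichlet kernel and the same DN map, then $Q_1=Q_2$. See [SU] for $n\ge3$ and [Bu] for $n=2$.

## 2. The nonlocal lemma

Let $L_1,L_2$ correspond to admissible conductivities. Both equal $-\Delta$ in $W$.

**Lemma 1.** *Let $a_1,a_2\in H^{-\infty}$ satisfy $a_1=a_2$ and $L_1^sa_1=L_2^sa_2$ in $W$. Then $\phi(L_1)a_1=\phi(L_2)a_2$ in $W$ for every $\phi$ as in (F1).*

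*Proof.* Fix $g\in C_c^\infty(W)$, and choose $N$ so that $(1+L_j)^{-N}a_j\in L^2$. The spectral theorem, applied to this function and to $(1+L_j)^Ng\in H^\infty$, gives a signed measure $m$ on $[0,\infty)$ with finite absolute moments of all orders such that
$$\langle\phi(L_1)a_1-\phi(L_2)a_2,\,g\rangle=\int\phi\,dm\qquad\text{for all }\phi.$$
We must show that $m=0$. By uniqueness of the cosine transform, it suffices to show that
$$\Phi(t)=\int\cos(t\sqrt\lambda)\,dm(\lambda)$$
vanishes. This function is smooth, and it and all its derivatives are bounded.

For some $\delta>0$ and all $|t|\le\delta$, the free wave $\cos(t\sqrt{-\Delta})g$ is supported in $W$. For these times it therefore solves the wave equation of $L_j$, and so equals $\cos(t\sqrt{L_j})g$ for both $j$. Since $a_1=a_2$ in $W$, we get $\Phi=0$ on $[-\delta,\delta]$.

Next, $L_j^kg=(-\Delta)^kg\in C_c^\infty(W)$, so the second hypothesis gives $\int\lambda^{s+k}\,dm=0$ for $k=0,1,2,\dots$. By scaling,
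$$\lambda^s=\kappa\int_0^\infty\bigl(1-\cos(t\sqrt\lambda)\bigr)\,t^{-1-2s}\,dt$$
for some $\kappa>0$. Fubini's theorem and $2k$ integrations by parts now give
$$0=(-1)^k\kappa\int_0^\infty\frac{\Phi^{(2k)}(0)-\Phi^{(2k)}(t)}{t^{1+2s}}\,dt=\kappa_k\int_\delta^\infty t^{-2k}\,\frac{\Phi(t)}{t^{1+2s}}\,dt,\qquad\kappa_k\ne0.$$
So the finite measure $\Phi(t)t^{-1-2s}dt$ annihilates all polynomials in $t^{-2}$. By the Weierstrass theorem these are dense in $C([\delta,\infty])$. Hence $\Phi=0$. ∎

We deduce two familiar consequences. For (a), compare [GLX] and [LL]. The passage from (a) to (b) is the duality argument of [GSU]. Here $H^2(\Omega)$ is the space of restrictions of elements of $H^2$.

**Corollary 2.**

(a) *If $a\in H^{-\infty}$ and $a=L^sa=0$ in $W$, then $a=0$.*

(b) *The functions $(L^sg)|_\Omega$ with $g\in C_c^\infty(W)$ are dense in $H^2(\Omega)$, and hence in $L^2(\Omega)$.*

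*Proof.* (a) The function $z(\cdot,y)=e^{-y\sqrt L}a$ is a smooth solution of the elliptic equation $\partial_y^2z-Lz=0$ for $y>0$. By Lemma 1 with $a_2=0$, it vanishes on $W\times(0,\infty)$. By (F4) it vanishes everywhere. Now let $y\to0$.

(b) A continuous functional on $H^2(\Omega)$ is given by some $a\in H^{-2}$ supported in $\overline\Omega$. If it annihilates every $L^sg$, then $L^sa=0$ in $W$. Also $a=0$ in $W$, so $a=0$ by (a). ∎

## 3. Proof of Theorem A

Fix an open ball $G\supset\overline\Omega\cup\overline W$, and put $d_s=2c_s\Gamma(1-s)$. The next lemma says that $J$ acts as $d_sL^{s-1}$.

**Lemma 3.** *Let $g\in C_c^\infty(G)$, and let $a\in H^s$ be supported in $G$. Then*
$$JLg=d_sL^sg\ \text{ in }G,\qquad LJa=d_sL^sa\ \text{ in }G,\qquad\|Ja\|_{H^1(\Omega)}\le C\|a\|_{H^s}.$$

*Proof.* By (F3) and $L^2$-contractivity,
$$\bigl\|e^{-tL}|a|\bigr\|_{L^2(G)}\le C\min(1,t^{-n/2})\,\|a\|_{L^2}.$$
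This is integrable against $t^{-s}dt$, because $s<1<s+n/2$. Since $\int_0^\infty ye^{-y^2/4t}\,dy=2t$, Fubini's theorem gives
$$Ja=2c_s\int_0^\infty t^{-s}e^{-tL}a\,dt,\qquad\|Ja\|_{L^2(G)}\le C\|a\|_{L^2}.\tag{2}$$

The first identity follows from (2), the spectral theorem, and $\int_0^\infty t^{-s}\lambda e^{-t\lambda}\,dt=\Gamma(1-s)\lambda^s$. The second is its transpose:
$$\langle Ja,Lg\rangle=\langle a,JLg\rangle=d_s\langle L^sa,g\rangle.$$
Finally, interior elliptic regularity gives
$$\|Ja\|_{H^1(\Omega)}\le C\bigl(\|Ja\|_{L^2(G)}+\|L^sa\|_{H^{-1}}\bigr)\le C\|a\|_{H^s}.\qquad∎$$

**Proof of Theorem A.** Approximating $h$ by smooth functions, we obtain $v_k\in C^\infty(\overline\Omega)$ with $Lv_k=0$ and $v_k\to v$ in $H^1(\Omega)$. By Corollary 2(b), choose $g_k\in C_c^\infty(W)$ with
$$d_sL^sg_k-v_k\to0\quad\text{in }H^2(\Omega).$$
Set $f_k=Lg_k\in C_c^\infty(W)$. This choice does not involve $q$.

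In $\Omega$ we have $d_sL^sf_k=L(d_sL^sg_k-v_k)$, which tends to $0$ in $L^2(\Omega)$. So by (F2),
$$r_k:=u_{f_k}-f_k=-KL^sf_k\to0\quad\text{in }H^s.$$
Lemma 3 and the equation for $u_{f_k}$ now give
$$U_{f_k}=d_sL^sg_k+Jr_k\to v\quad\text{in }H^1(\Omega),$$
$$LU_{f_k}=d_sL^su_{f_k}=-d_s\,q\,r_k\to0\quad\text{in }L^2(\Omega).$$
This proves (1).

The boundary values converge by the trace theorem. Since $\sigma=1$ on $\partial\Omega$, the normal derivative is defined by Green's formula
$$\langle\partial_\nu U,\psi|_{\partial\Omega}\rangle=\int_\Omega\bigl(\sigma\nabla U\cdot\nabla\psi-\psi\,LU\bigr),\qquad\psi\in H^1(\Omega).$$
Therefore
$$\|\partial_\nu U_{f_k}-\Lambda_\sigma h\|_{H^{-1/2}(\partial\Omega)}\le C\bigl(\|U_{f_k}-v\|_{H^1(\Omega)}+\|LU_{f_k}\|_{L^2(\Omega)}\bigr)\to0.\qquad∎$$

## 4. Proof of Theorem B

We say that two distributions indexed by $j=1,2$ *agree* if they are equal in $W$. For $\mu>0$, put $R_j=(L_j+\mu)^{-1}$.

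**Step 1: the functions $R_jg$ agree for all $g\in C_c^\infty(W)$ and all $\mu>0$.**

By hypothesis, Lemma 1 applies to the solutions $f-K_jL_j^sf$. Hence the number
$$\langle R_j(f-K_jL_j^sf),\,g\rangle=\langle f,\;R_jg-L_j^sw_j\rangle,\qquad w_j:=K_jR_jg,$$
is independent of $j$ for every $f\in C_c^\infty(W)$. That is,
$$R_jg-L_j^sw_j\quad\text{agree.}\tag{3}$$

Apply $L_j+\mu$, which equals $\mu-\Delta$ in $W$, and put $a_j=(L_j+\mu)w_j$. We find that the $g-L_j^sa_j$ agree, so the $L_j^sa_j$ agree. The $a_j$ also agree, because they are supported in $\overline\Omega$.

Lemma 1 with $\phi(\lambda)=\lambda^s/(\lambda+\mu)$ now shows that the $L_j^sw_j$ agree. By (3), so do the $R_jg$.

**Step 2: $\sigma_1=\sigma_2$.**

This step involves only local operators. We invert in a sphere inside $W$, which avoids any assumption on the shape of $\Omega$. After a translation and a dilation, we may assume that $W$ contains the closed unit ball $\overline B$. Put $D=\mathbb R^n\setminus\overline B$. For $h\in C^\infty(\partial B)$ and $\mu\ge0$, define
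$$E_j^\mu(h)=\inf\Bigl\{\int_D\bigl(\sigma_j|\nabla v|^2+\mu v^2\bigr):\ v\in H^1(D),\ v|_{\partial B}=h\Bigr\}.$$

For $\mu>0$, the minimizer $v_j$ is the unique $H^1(D)$ solution of $(L_j+\mu)v_j=0$ with trace $h$. It is smooth up to $\partial B$, and $E_j^\mu(h)=-\int_{\partial B}h\,\partial_rv_j$.

Extend $v_1$ smoothly into $B$ and put $g=(L_1+\mu)v_1$. This function is smooth and supported in $\overline B$. By Step 1, $R_2g=R_1g=v_1$ in $W$. Thus $v_2=(R_2g)|_D$, and $v_2=v_1$ near $\partial B$. Hence $E_1^\mu=E_2^\mu$. Taking the infimum over $\mu>0$ gives $E_1^0=E_2^0$.

Now apply the Liouville and Kelvin transforms. Write $x^*=x/|x|^2$ and set
$$V_j=\frac{\Delta\sqrt{\sigma_j}}{\sqrt{\sigma_j}},\qquad Q_j(x)=|x|^{-4}V_j(x^*),\qquad w=\sqrt{\sigma_j}\,v,\qquad z(x)=|x|^{2-n}w(x^*).$$
Then $Q_j\in C_c^\infty(B\setminus\{0\})$. For $v\in H^1(D)$ with bounded support and trace $h$,
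$$\int_D\sigma_j|\nabla v|^2=\int_D\bigl(|\nabla w|^2+V_jw^2\bigr)=\int_B\bigl(|\nabla z|^2+Q_jz^2\bigr)+(n-2)\int_{\partial B}h^2.\tag{4}$$
The first equality is an integration by parts. For the second, the inversion turns the Dirichlet integrand of $w$ into
$$|\nabla z+(n-2)zx^*|^2=|\nabla z|^2+(n-2)\operatorname{div}(z^2x^*).$$

Such $v$ are dense among the $H^1(D)$ functions with trace $h$. They correspond exactly to the $z\in H^1(B)$ with trace $h$ that vanish near $0$. Since $n\ge2$, these are dense among all $H^1(B)$ functions with trace $h$.

When $h=0$, Poincaré's inequality on an annulus $\{1<|x|<\rho\}$ containing $\operatorname{supp}\nabla\sigma_j$ gives
$$\int_B|\nabla z|^2=\int_D|\nabla w|^2\le C\int_D\sigma_j|\nabla v|^2.$$
So by (4), $-\Delta+Q_j$ is coercive on $H_0^1(B)$. By (4) and Dirichlet's principle, its DN map has the quadratic form $E_j^0(h)-(n-2)\int_{\partial B}h^2$. This form is independent of $j$, so (F5) gives $Q_1=Q_2$, that is, $V_1=V_2$.

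Finally, $p=\sqrt{\sigma_2/\sigma_1}-1$ has compact support and satisfies $L_1p=\sqrt{\sigma_1\sigma_2}\,(V_1-V_2)=0$. Hence $p=0$.

**Step 3: $q_1=q_2$.**

Write $L=L_1=L_2$. Corollary 2(a) shows that the two solutions with exterior value $f$ coincide. Subtracting their equations gives
$$(q_1-q_2)\,K_1L^sf=0\quad\text{in }\Omega,\qquad f\in C_c^\infty(W).$$
By Corollary 2(b) and (F2), $(q_1-q_2)K_1F=0$ for all $F\in L^2$. Every $\psi\in C_c^\infty(\Omega)$ equals $K_1F$ with $F=(L^s+q_1)\psi$. Hence $q_1=q_2$ almost everywhere. ∎

**Remark (dimension one).** If $n=1$ and $s>1/2$, the proof of Theorem A is unchanged. If $s\le1/2$, the integral (2) diverges in general, so $U_f$ is not defined.

Theorem B holds for $n=1$ and every $s$. Only the part of Step 2 after the identity $E_1^\mu=E_2^\mu$ changes. On $x>1$, put $\tau=\int_1^x\sigma_j^{-1/2}$ and $b_j(\tau)=\sigma_j(x)^{1/4}$. The substitution $z=b_jv$ turns $L_j$ into $-\partial_\tau^2+b_j''/b_j$.

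The identity $E_1^\mu=E_2^\mu$ says that the decaying solutions at energy $-\mu$ have the same ratio $z'(0)/z(0)$ for all $\mu>0$. By analyticity, the two Weyl functions coincide. The Borg–Marchenko theorem states that the Weyl function determines the potential (see [Be]), so $b_1''/b_1=b_2''/b_2$. Both $b_j$ equal $1$ near $\tau=0$, so $b_1=b_2$. Since $x=1+\int_0^\tau b_j^2$, we get $\sigma_1=\sigma_2$ for $x>1$. The half-line $x<-1$ is treated in the same way.
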